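# A short proof of the far-apart Erdős–Pósa theorem for long cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chudnovsky, Dujmović, Joret, Kaul, Micek, Morin and Scott proved that every graph has either $k$ cycles of length at least $\ell$ that are pairwise at distance greater than $d$, or $O(\ell k\log k)$ balls of radius $21d$ whose union meets every cycle of length at least $\ell$. We give a short, self-contained proof by a greedy construction. It also lowers the radius to $4d$.

## 1. Introduction

For a set $X$ of vertices of a graph $G$, let $B(X,r)$ be the set of vertices at distance at most $r$ from $X$. We prove the following.

**Theorem 1.** *There is an absolute constant $c$ such that, for all integers $k\ge1$, $d\ge1$ and $\ell\ge3$, every graph $G$ contains either*

1. *$k$ cycles of length at least $\ell$ that are pairwise at distance greater than $d$, or*
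2. *a set $X$ of at most $c\,\ell k\log k$ vertices such that $G-B(X,4d)$ has no cycle of length at least $\ell$.*

**Previous results.** Erdős and Pósa [8] proved that a graph without $k$ disjoint cycles has $O(k\log k)$ vertices meeting all its cycles. For disjoint cycles of length at least $\ell$, Fiorini and Herinckx [9] obtained the bound $O(\ell k\log k)$. Mousset, Noever, Škorić and Weissenberger [10] improved it to the optimal $O(\ell k+k\log k)$.

For cycles that are far apart, Ahn, Gollin, Huynh and Kwon [1] settled the case $d=1$, with balls of radius $1$. Dujmović, Joret, Micek and Morin [7] settled the case $\ell=3$, with $O(k^{18}\operatorname{polylog}k)$ balls of radius $19d$. Chudnovsky, Dujmović, Joret, Kaul, Micek, Morin and Scott [5] proved Theorem 1 with radius $21d$. To our knowledge, theirs is the only previous proof for all $k$, $d$ and $\ell$. Related theorems concern long induced cycles with $d=1$ [6] and fat cycles [2].

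**What is new.** The main contribution is the proof, and the smaller radius is a by-product. The number of balls has the same order as in [5].

The proof in [5] builds the hitting set in five stages, through five lemmas and nineteen claims. It invokes Simonovits's theorem on subcubic graphs [11], Alon's Helly-type theorem for subgraphs of a tree [3], and Birmelé's treewidth bound [4]. Our proof uses none of these theorems, and no Helly-type argument or tree-decomposition. It consists of three elementary lemmas and a greedy construction.

The construction grows a family of paths that has no shortcuts of length at most $2d$. Each new path is attached by a small *joint*. Near a joint we control distances only up to $d$, but this loss does not accumulate, because later steps stay away from the joint. A parity argument (Lemma 2) shows that every long cycle not yet hit allows another step. When the construction stops, therefore, no cycles remain to be dealt with.

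**Borrowed ideas.** Building a sparse subgraph and hitting cycles at its branch points is Simonovits's method [11]. For $d=1$, versions that add one ear at a time and protect the branch points appear in [1, 6]. From [5, 7] we take three devices: first packing cycles of moderate length, choosing a minimal subpath that closes up into a cycle, and attaching ears along a breadth-first search forest. Covering stretches of length $O(d\ell)$ by $O(\ell)$ balls is the padding idea of [5]. Lemma 3 is a standard girth bound.

## 2. Notation and two lemmas

Graphs are finite. Fix $G$, $d$ and $\ell$, and put
$$L=2d\ell .$$
Distances and balls are taken in $G$ unless a subscript says otherwise. Vertices in different components are at distance $\infty$. We write $\|H\|$ for the number of edges of $H$. The *excess* of $H$ is $\operatorname{ex}(H)=\|H\|-|V(H)|$.

A cycle is *long* if its length is at least $\ell$, and *short* otherwise. A long cycle of length at most $2L$ is *medium*. A *packing* is a family of long cycles that are pairwise at distance greater than $d$. The *sum* of a family of closed walks is the set of edges that they traverse an odd number of times in total.

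**Lemma 2.** *In a graph with no medium cycle, no long cycle is a sum of closed walks of length at most $2L$.*

*Proof.* The edges that such a walk traverses an odd number of times split into cycles of length at most $2L$, and these cycles are short. So suppose that a long cycle $C$ is the sum of short cycles $C_1,\dots,C_s$.

Let $M$ be maximal among the $2$-connected subgraphs that contain an edge of $C$ and contain no long cycle. (Some $C_i$ is such a subgraph.) Then $E(C)\cap E(M)$ is a nonempty proper subset of $E(C)$, so it is not a sum of cycles. Hence some $C_i$ is neither contained in $M$ nor edge-disjoint from $M$. The graph $M'=M\cup C_i$ is $2$-connected, so by maximality it contains a long cycle. Let $D$ be a shortest one. As $D$ is not medium, $\|D\|>2\ell$.

Any two vertices of $M$ lie on a common cycle of $M$, which is short. So $M$ and $C_i$ both have diameter less than $\ell/2$, and $M'$ has diameter less than $\ell$. Therefore $M'$ contains a path $P$ with ends $x,y\in V(D)$ and $\|P\|<\operatorname{dist}_D(x,y)$. Choose $P$ shortest among all such paths. By the triangle inequality, $P$ has no inner vertex on $D$. Then $P$ and a longest $x$–$y$ arc of $D$ form a cycle that is shorter than $D$ and longer than $\|D\|/2>\ell$. This contradicts the choice of $D$. ∎

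In a multigraph, loops and pairs of parallel edges count as cycles.

**Lemma 3.** *Let $r$ be a positive integer and $1\le n\le(5/4)^r$. Every multigraph with $n$ vertices and excess at least $n/4$ has a cycle of length at most $2r$.*

*Proof.* Pass to a minimal nonempty subgraph with at least $5/4$ times as many edges as vertices. In it, every vertex set $S$ is incident with at least $5|S|/4$ edges, as otherwise we could delete $S$.

Suppose there is no cycle of length at most $2r$, and let $S_j$ be the ball of radius $j$ around a fixed vertex of this subgraph. For $j<r$, the edges incident with $S_j$ form a tree on $S_{j+1}$, so $|S_{j+1}|>5|S_j|/4$. Thus $|S_r|>(5/4)^r\ge n$, a contradiction. ∎

## 3. The extension step

Let $F\subseteq G$ be a *linear forest*, that is, a possibly empty union of disjoint paths. A *shortcut* of $F$ is a path in $G$ of length at most $2d$ that has both ends $x,y$ in $F$, has no inner vertex in $F$, and satisfies $\operatorname{dist}_F(x,y)\ge\ell$. We call $F$ *tame* if it has no shortcut.

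If $F$ is tame, then for all $x,y\in V(F)$,
$$\operatorname{dist}(x,y)\le 2d\quad\Longrightarrow\quad \operatorname{dist}_F(x,y)\le L. \tag{1}$$
Indeed, the vertices of $F$ cut a shortest $x$–$y$ path into at most $2d$ pieces, and no piece is a shortcut. Also, the union of two tame linear forests at distance greater than $2d$ is tame.

**Lemma 4.** *Let $F$ be a tame linear forest and $C$ a long cycle, and suppose that $G[V(F)\cup B(C,2d)]$ has no medium cycle. Then there are a possibly empty path $Q\subseteq C-B(F,2d)$ and a nonempty forest $J\subseteq G[B(C,2d)]$, edge-disjoint from $F'=F\cup Q$, such that the following hold, where $A=V(J)\cap V(F')$.*

- **(a)** *$F'$ is tame, and $F'\cup J$ has no short cycle.*
- **(b)** *$J$ is a union of at most two paths, each of length at most $2d+1$. The set $A$ consists of the ends of $Q$ and at most two vertices of $F$.*
- **(c)** *Every vertex of $J$ within distance $d$ of $F'$ is within distance $d$ of $A$.*
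- **(d)** *Either $Q\cup J$ is a cycle at distance greater than $d$ from $F$, or $\operatorname{ex}(F'\cup J)=\operatorname{ex}(F)+1$.*

*Proof.* Let $N=B(F,2d)$. In both cases below, $Q$ is tame and avoids $N$, so $F'$ is tame.

**Case 1: some path in $C-N$ is not tame.** Let $R$ be a minimal such path and let $P$ be a shortcut of $R$. By minimality, $P$ joins the two ends $u,v$ of $R$, and $Q=R-v$ is tame. Let $J$ consist of $P$ and the edge of $R$ at $v$.

Then $Q\cup J=R\cup P$ is a long cycle. Each of its vertices is within distance $d$ of $R$, so it is at distance greater than $d$ from $F$. This gives (a) and (d). Also, $J$ is a path of length at most $2d+1$ between the ends of $Q$, and it has no other vertex in $F'$. This gives (b) and (c).

**Case 2: every path in $C-N$ is tame.** As $C$ is not medium, $\|C\|>\ell$, so any edge $e$ of $C$ is a shortcut of the path $C-e$. Hence $C$ meets $N$. The vertices of $C$ in $N$ cut $C$ into *arcs*, whose ends lie in $N$ and whose inner vertices do not. If there is only one such vertex, the only arc is $C$ itself, and its two ends coincide.

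Fix a breadth-first search forest of $G[N]$ with root set $V(F)$. For $v\in N$, let $P_v$ be the path in this forest from $v$ to its root $p(v)$. Thus $P_v$ is a shortest path from $v$ to $F$ and has length at most $2d$. Two such paths that meet coincide from there on.

We claim that some arc $R$, with ends $u$ and $v$, satisfies
$$\|R\|+\operatorname{dist}_F(p(u),p(v))\ge\ell. \tag{2}$$
Suppose not. Extend each arc, running from $u$ to $v$ say, to a closed walk by following $P_v$, then the path in $F$ from $p(v)$ to $p(u)$, and then $P_u$ backwards. These walks lie in $G[V(F)\cup B(C,2d)]$ and have length less than $\ell+4d\le2L$. Together they traverse $P_v$ twice for each $v\in V(C)\cap N$. The paths taken in $F$ combine into a closed walk in a forest, which traverses every edge an even number of times. So the sum of the walks is $C$, contrary to Lemma 2.

Take an arc $R$ satisfying (2). Let $Q$ be the path formed by its inner vertices, which is tame by the assumption of this case. Let $J$ be the union of $P_u$, $P_v$, and the first and last edges of $R$. Then $Q\cup J=P_u\cup R\cup P_v$ has one of two shapes.

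- If $p(u)\ne p(v)$, it is a path whose only vertices in $F$ are its ends. By (2) and $\ell\ge3$, it is not an edge of $F$, and any cycle it forms with $F$ is long.
- If $p(u)=p(v)$, then $\|R\|\ge\ell$ by (2). So $Q\cup J$ consists of a long cycle containing $R$ and a possibly trivial path from this cycle to $p(u)$. It meets $F$ only in $p(u)$. Since $\|R\|\ge3$, the cycle has an edge outside $J$.

For both shapes, $J$ is a forest edge-disjoint from $F'$, statements (a) and (b) hold, and the excess increases by one, which gives (d).

For (c), let $z\in V(J)\setminus A$ be within distance $d$ of $F'$. By symmetry we may assume $z\in V(P_u)$. If $\operatorname{dist}(z,F)\le d$, then $z$ is within distance $d$ of $p(u)\in A$. Otherwise $Q$ is nonempty and, as $\|P_u\|\le2d$, the subpath of $P_u$ from $z$ to $u$ has length less than $d$. Then $z$ is within distance $d$ of an end of $Q$. ∎

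## 4. Proof of Theorem 1

Suppose $G$ has no packing of size $k$. If $k=1$, take $X=\varnothing$. So assume $k\ge2$.

### The construction

Take a maximal packing of medium cycles, and let $Z_0$ be the set of their vertices. By maximality, every medium cycle meets $B(Z_0,d)$. Let $F_0$ be the empty forest. For $i=1,2,\dots$, do the following.

> If every long cycle meets $B(Z_0\cup\dots\cup Z_{i-1},3d)$, stop. Otherwise take a long cycle $C$ that avoids this set, and apply Lemma 4 to $F_{i-1}$ and $C$ to obtain $Q_i$, $J_i$ and $A_i$. Put
> $$F_i=F_{i-1}\cup Q_i,\qquad Z_i=V(J_i)\cup B_{F_i}(A_i,L).$$

Lemma 4 applies because $F_{i-1}$ is tame and both $F_{i-1}$ and $B(C,2d)$ avoid $B(Z_0,d)$. Since $Q_i\cup J_i$ lies in $B(C,2d)$,
$$\operatorname{dist}(Q_i\cup J_i,\,Z_j)>d\qquad\text{for all }0\le j<i. \tag{3}$$
In particular the *joints* $J_i$ are pairwise disjoint, so the construction stops, say after $t$ steps. Put
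$$F=F_t,\qquad H=F\cup J_1\cup\dots\cup J_t .$$

Call the vertices of $A_1\cup\dots\cup A_t$ *anchors*. By (3), $V(J_i)\cap V(F)=A_i$. Each $F_i$ is a union of components of $F$, so $Z_i=V(J_i)\cup B_F(A_i,L)$. Hence (3) also gives
$$\operatorname{dist}_F(A_i,A_j)>L\qquad\text{for all }i\ne j. \tag{4}$$
The ends of the components of $F$ are anchors. So the anchors divide the edges of $F$ into *segments*: paths whose ends are anchors and whose inner vertices are not. Every vertex of $F$ that is not an anchor has degree $2$ in $H$.

### The cycles of $H$

**Claim 1.** *Every cycle of $H$ is long.*

*Proof.* Every cycle of $H$ meets a joint. If it meets only $J_i$, then it lies in $F_i\cup J_i$ and is long by (a). If it meets two joints, then it contains a segment between different joints, and it is long by (4). ∎

**Claim 2.** *If cycles $D$ and $D'$ of $H$ are at distance at most $d$ in $G$, then some joint meets both.*

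*Proof.* First, a cycle of $H$ that meets $Z_i$ also meets $J_i$. Indeed, suppose it contains a vertex $z\in B_F(A_i,L)$. By (4), a shortest path in $F$ from $z$ to $A_i$ has no anchor except its last vertex. Its other vertices have degree $2$ in $H$, so the cycle contains the whole path. It therefore suffices to find $i\ge1$ such that both $D$ and $D'$ meet $Z_i$.

Take $x\in V(D)$ and $y\in V(D')$ with $\operatorname{dist}(x,y)\le d$. Suppose one of them lies in a joint, say $x\in V(J_i)\subseteq Z_i$. By (3), $y$ lies in $J_i$ or in $F_i$. In the first case $y\in Z_i$. In the second case, (c) gives $\operatorname{dist}(x,A_i)\le d$. Then $\operatorname{dist}(y,A_i)\le2d$, and $y\in Z_i$ by (1).

Otherwise $x$ and $y$ both lie in $F$, and by (1) they are joined by a path in $F$ of length at most $L$. If this path meets some $A_i$, then $x,y\in Z_i$. If not, then $x$ and $y$ are inner vertices of the same segment. Both cycles contain this segment, so they share an anchor. ∎

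### The number of steps

**Claim 3.** $t=O(k\log k)$.

*Proof.* Assume $t\ge1$, and build $H$ by adding the graphs $Q_i\cup J_i$ in order. By (a), (d) and (3), each step either increases the excess by one, or adds a long cycle at distance greater than $d$ from everything added earlier. Steps of the second kind preserve the excess, and their cycles form a packing. Hence $\operatorname{ex}(H)\ge t-k$.

Form a multigraph $K$ from $H$ as follows. Contract each component of each $J_i$ to a vertex of *colour* $i$, and replace each segment by an edge. The joints are forests, so $\operatorname{ex}(K)=\operatorname{ex}(H)$. By (b), $K$ has $n\le2t$ vertices, and at most six edges are incident with the vertices of any one colour.

Each cycle of $K$ lifts to a cycle of $H$ that meets only the joints whose colours it uses. By Claims 1 and 2, cycles of $K$ with pairwise disjoint colour sets lift to a packing. So $K$ does not have $k$ such cycles.

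Let $r=\lceil\log_{5/4}(2t)\rceil$, and suppose that $t\ge26kr$. Repeatedly choose a cycle of length at most $2r$ in $K$, and delete all edges incident with vertices whose colour appears on it. Each round deletes at most $12r$ edges. After fewer than $k$ rounds, the excess is still at least
$$t-k-12kr\ \ge\ t/2\ \ge\ n/4,$$
so Lemma 3 supplies the next cycle. We obtain $k$ cycles with pairwise disjoint colour sets, a contradiction.

Thus $t<26k\lceil\log_{5/4}(2t)\rceil$. This gives first $t=O(k^2)$, and then $t=O(k\log k)$, with absolute constants. ∎

### The hitting set

Let $Z=Z_0\cup\dots\cup Z_t$. Since the construction has stopped, every long cycle meets $B(Z,3d)$.

The set $Z_0$ is covered by fewer than $k$ paths of length at most $2L$. By (b), each other $Z_i$ is covered by at most six such paths: two for $J_i$, and one for each of its at most four anchors. A path of length at most $2L$ has at most $4d\ell+1\le2\ell(2d+1)$ vertices, so it is covered by at most $2\ell$ balls of radius $d$.

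Let $X$ be the set of centres of all these balls. Then $Z\subseteq B(X,d)$, so every long cycle meets $B(X,4d)$. By Claim 3,
$$|X|\le2\ell(k+6t)=O(\ell k\log k).$$
This proves Theorem 1. ∎

## References

1. J. Ahn, J. P. Gollin, T. Huynh and O. Kwon, A coarse Erdős–Pósa theorem, *Proc. SODA 2025*, 3363–3381. Full version: arXiv:2407.05883.
2. S. Albrechtsen, M. Bonamy, R. Bourneuf and J. Davies, The coarse Erdős–Pósa theorem, arXiv:2609.29414.
3. N. Alon, Covering a hypergraph of subgraphs, *Discrete Math.* 257 (2002), 249–254.
4. E. Birmelé, Tree-width and circumference of graphs, *J. Graph Theory* 43 (2003), 24–25.
5. M. Chudnovsky, V. Dujmović, G. Joret, R. Kaul, P. Micek, P. Morin and A. Scott, Far-apart Erdős–Pósa property of long cycles, arXiv:2607.12136.
6. J. Czyżewska, T. Masařík, M. Pilipczuk, A. Reinald and P. Rzążewski, Induced Erdős–Pósa property for long holes, long thetas, and beyond, arXiv:2607.07697.
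7. V. Dujmović, G. Joret, P. Micek and P. Morin, Erdős–Pósa property of cycles that are far apart, arXiv:2412.13893.
8. P. Erdős and L. Pósa, On independent circuits contained in a graph, *Canad. J. Math.* 17 (1965), 347–352.
9. S. Fiorini and A. Herinckx, A tighter Erdős–Pósa function for long cycles, *J. Graph Theory* 77 (2014), 111–116.
10. F. Mousset, A. Noever, N. Škorić and F. Weissenberger, A tight Erdős–Pósa function for long cycles, *J. Combin. Theory Ser. B* 125 (2017), 21–32.
11. M. Simonovits, A new proof and generalizations of a theorem of Erdős and Pósa on graphs without $k+1$ independent circuits, *Acta Math. Acad. Sci. Hungar.* 18 (1967), 191–206.
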